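\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}

\begin{document}

\title[Many solutions in the annulus]{Arbitrarily many positive solutions of a supercritical equation in the annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of the Dirichlet problem for
$$
-\Delta u+u=a(x)u^{p-1}
$$
in an annulus of $\R^N$, where $N\ge3$ and $p\ge 2N/(N-2)$. For every positive axially symmetric $C^1$ weight $a$, with no monotonicity or evenness assumption, we prove that the number of nonradial axially symmetric solutions grows at least like a power of $p$. A restriction on $p$ is necessary: for each supercritical exponent we construct such a weight with no axially symmetric solution. For constant $a$, the multiplicity result is uniform over all annuli, and we lower the known threshold for symmetry breaking. In dimension three, for instance, every annulus carries a nonradial solution if $p\ge 8.28$, where $p\ge26$ was required before.
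\end{abstract}

\maketitle

\section{Introduction}

This paper deals with classical solutions of
\begin{equation}\label{P}
\begin{cases}
-\Delta u+u=a(x)u^{p-1}\quad&\text{in }A,\\
u>0&\text{in }A,\\
u=0&\text{on }\partial A,
\end{cases}
\end{equation}
where $A=\{x\in\R^N:R_0<|x|<R_1\}$, $N\ge3$, $0<R_0<R_1<\infty$, the weight $a\in C^1(\overline A)$ is positive, and $p\ge2^*:=2N/(N-2)$. In this range $H^1_0(A)$ does not embed compactly into $L^p(A)$. Axial symmetry does not restore compactness, because the axis crosses $A$.

Boscaggin, Colasuonno, Noris and Weth \cite{BCNW} overcame this difficulty by working in a cone $\mathcal K$. It consists of the nonnegative functions in $C^1(\overline A)$ which vanish on $\partial A$, are symmetric about the $x_N$-axis and even in $x_N$, and are nonincreasing from the equator to the poles on each sphere. If $a$ has the same symmetry and monotonicity, they proved for every $p>2$ that the energy attains its minimum on the Nehari set of $\mathcal K$, and that the minimizers solve \eqref{P}. For $a\equiv1$ they showed that these \emph{$\mathcal K$-ground state solutions} are nonradial when
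\begin{equation}\label{old}
(p-2)\,\omega^2\ge 2N,\qquad\text{where}\quad \omega:=\sqrt{\nu^2+R_0^2},\quad \nu:=\frac{N-2}2 .
\end{equation}
Monotone cones have also been used for domains of double revolution \cite{CM1,CM2}, exterior domains \cite{BCNW2}, the H\'enon equation \cite{CM2,Du,GG} and nodal solutions \cite{KMM}. In particular, for $-\Delta u=u^{p-1}$ in an annulus, Cowan and Moameni \cite{CM1} obtain $k\le N/2$ nonradial solutions under a condition similar to \eqref{old}. For $k\ge2$ they need $p<(2k+2)/(k-1)$.

For large $p$, the cone method needs a monotone weight, and the number of positive solutions it has produced is bounded in terms of $N$. Unbounded multiplicity is known on expanding annuli with $p$ fixed. See \cite{Li} for a restricted range of $p$, and Byeon, Kim and Pistoia \cite{BKP} for all $p$; the latter authors construct layers clustering at the equator by a Lyapunov--Schmidt reduction. On a fixed annulus, local bifurcation gives nonradial solutions near a divergent sequence of exponents \cite{GGPS}. For Neumann problems with large exponent, clustered layers are constructed in \cite{Zhang}.

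Our main result removes the monotonicity and the evenness of the weight, and gives unbounded multiplicity on every annulus. To state it, let $G_1:=O(N-1)$ act on the first $N-1$ variables, and let $G_m:=O(N-m)\times O(m)$ for $2\le m\le N/2$. A $G_m$-invariant function depends only on $|x|$ and on the angle $\theta$ given by
$$
\sin\theta=\frac{x_N}{|x|}\quad\text{if }m=1,\qquad
\sin\theta=\frac{|(x_{N-m+1},\dots,x_N)|}{|x|}\quad\text{if }m\ge2 .
$$
Thus $G_1$-invariance is axial symmetry. We set
$$
\lambda:=\omega^2+\frac{\pi^2}{\log^2(R_1/R_0)}\ \ge\frac14,\qquad
[a]:=\log\frac{\max a}{\min a}+\sup\frac{|a_\theta|}{a}.
$$

\begin{theorem}\label{thm:main}
For every $N\ge3$ there is $C_*=C_*(N)>0$ with the following property. Let $k\ge1$ and $1\le m\le N/2$ be integers, let $p\ge2^*$, and let $a\in C^1(\overline A)$ be positive and $G_m$-invariant. If
\begin{equation}\label{hyp}
p\ \ge\ (2k)^{C_*}\Bigl(\frac1\lambda+[a]\Bigr),
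\end{equation}
then \eqref{P} has at least $k$ nonradial $G_m$-invariant solutions with pairwise different energies.
\end{theorem}

So, for any annulus and any positive axially symmetric weight, the number of solutions grows at least like a power of $p$. The statement one would like best is existence for every such weight and \emph{every} $p>2$. Our second result shows that this fails in the axially symmetric class. Hence the dependence on $a$ in \eqref{hyp} cannot be removed, even for $k=1$.

\begin{theorem}\label{thm:non}
Let $N\ge3$, $p>2^*$, and let $A$ be any annulus. There is a positive weight $a\in C^\infty(\overline A)$, axially symmetric and even in $x_N$, for which \eqref{P} has no axially symmetric solution.
\end{theorem}

We outline the proof of Theorem~\ref{thm:main} for $m=1$. The solutions are modelled on $k$ thin rings near the equator. The energy of a ring decreases as it slides towards a pole, so one has to look for saddle points. We truncate the nonlinearity beyond a latitude $\tau$, in the spirit of del Pino and Felmer \cite{dPF}. We then set up a $2k$-dimensional linking, whose test family is inspired by the barycenter sets of Bahri and Coron \cite{BC}. The main difficulty is that a critical point might contain a ring resting against the truncation. However, the minimax level is almost independent of $\tau$. By the monotonicity trick of Struwe \cite{Struwe} (see also \cite{Jeanjean}), for some $\tau$ there is a critical point on which the truncation exerts almost no force. A Hamiltonian identity in $\theta$ then excludes rings far from the equator. The argument uses no limit profile and no nondegeneracy, which is why it is uniform in $p$, $R_0$ and $R_1$.

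\medskip

We now turn to constant weights, for which $[a]=0$ and all the groups $G_m$ are available.

\begin{corollary}\label{cor:mult}
Let $N\ge3$, $a\equiv1$, $p\ge2^*$ and $p\lambda\ge(2k)^{C_*}$. Then \eqref{P} has at least $k\lfloor N/2\rfloor$ nonradial solutions, no two of which are related by an orthogonal transformation.
\end{corollary}

This single condition covers large exponents, thin annuli, and large inner radius with arbitrary outer radius. For the first nonradial solution we have an explicit threshold. Put
$$
\beta:=\nu-\frac Np,\qquad\text{so that }0\le\beta<\nu\text{ for }p\ge2^* .
$$

\begin{theorem}\label{thm:threshold}
Let $N\ge3$, $a\equiv1$, $p\ge2^*$, and assume that
\begin{equation}\label{new}
p\,\omega+(p-2)\beta\ \ge\ 2\sqrt{\omega^2+2N}.
\end{equation}
Then no $\mathcal K$-ground state solution of \eqref{P} is radial. Condition \eqref{new} holds on every annulus if
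$$
p\ \ge\ p_N:=\frac{3N+\sqrt{N^2+16N}}{2(N-2)} .
$$
\end{theorem}

Since $p^2-4>4(p-2)$, condition \eqref{old} implies \eqref{new} with strict inequality. Moreover $p_N<2+\frac8{N-2}$, whereas the threshold valid for all annuli that follows from \eqref{old}, or from \cite{CM1}, is $2+\frac{8N}{(N-2)^2}$. Thus $p_3<8.28$ replaces $26$, and $p_4<5.24$ replaces $10$. The proof uses the instability criterion of \cite{BCNW}, and Remark~\ref{rem:limit} shows that this criterion cannot lower the threshold below $2+\frac{6}{N-2}$, which is $8$ for $N=3$. Our test function and Pohozaev function are counterparts of those used by Du \cite{Du} for the H\'enon equation in a ball.

Several questions remain open. The exponent $C_*$ given by the proof is far from what we expect: it is natural to guess that every unstable even spherical harmonic of the radial solution yields a further solution, and we do not prove this. We do not know whether, for $a\equiv1$, every annulus carries a nonradial solution for all $2^*<p<p_N$. Finally, Theorem~\ref{thm:non} does not exclude solutions without axial symmetry.

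Section~\ref{sec2} contains a change of variables and two uniform estimates. Theorem~\ref{thm:main} is proved in Section~\ref{sec3} and Theorem~\ref{thm:non} in Section~\ref{sec4}. The results on constant weights are proved in Section~\ref{sec5}.

\section{Preliminary results}\label{sec2}

\subsection{The problem on a cylinder}
In this section and the next we assume, after multiplying $u$ by a constant, that $\max a=1$. Let $h:=\log(R_1/R_0)$ and $\mathcal C:=(0,h)\times\mathbb S^{N-1}$. The substitution
\begin{equation}\label{EF}
u(x)=R_0^{-2/(p-2)}e^{-\nu t}\,v(t,x/|x|),\qquad t=\log(|x|/R_0),
\end{equation}
turns \eqref{P} into the Dirichlet problem for
\begin{equation}\label{cyl}
Lv:=-v_{tt}-\Delta_{\mathbb S^{N-1}}v+Wv=b\,v^{p-1}\quad\text{in }\mathcal C,
\end{equation}
where $W:=\nu^2+R_0^2e^{2t}\ge\omega^2$ and $b:=ae^{-p\beta t}\le1$.

On $G_m$-invariant functions, the volume element of $\mathcal C$ is a multiple of $\mu(\theta)\,dt\,d\theta$, with $\mu=\cos^{N-m-1}\theta\,\sin^{m-1}\theta$, and $\Delta_{\mathbb S^{N-1}}v=\mu^{-1}(\mu v_\theta)_\theta$. The function $\mu$ has an interior maximum, and $(\log\mu)''\le-1$. We translate $\theta$ and multiply $\mu$ by a constant so that $\max\mu=\mu(0)=1$. Then
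\begin{equation}\label{mu}
\mu(\theta)\le e^{-\theta^2/2},\qquad -\theta\,\frac{\mu'(\theta)}{\mu(\theta)}\ge\theta^2 .
\end{equation}
We fix $\rho=\rho(N)>0$ such that $\mu$ is defined and $\mu\ge2^{-2/N}$ on $[-10\rho,10\rho]$, and we put $Z:=(0,h)\times(-9\rho,9\rho)$.

The symbol $\int$ denotes integration over $\mathcal C$ with respect to $\mu\,dt\,d\theta$, while $\iint$ and the norms $\|\cdot\|_{L^q}$ refer to $dt\,d\theta$. Let $H$ be the space of $G_m$-invariant functions in $H^1_0(\mathcal C)$, and let
$$
\|v\|^2:=\int\bigl(|\nabla v|^2+Wv^2\bigr),\qquad |v|_2^2:=\int v^2 .
$$
The Poincar\'e inequality in $t$ gives $\|v\|^2\ge\lambda|v|_2^2$. Since $Z$ is a planar rectangle, the restriction map $H\to L^q(Z)$ is compact for all $q<\infty$.

Until the end of Section~\ref{sec3}, $C$ and $c$ denote positive constants depending only on $N$. We work with a parameter $\ell>0$ such that
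\begin{equation}\label{ell}
\ell\le c_*k^{-2N},\qquad \frac1{p\lambda}+\frac{[a]}p\le\ell^{N+20}.
\end{equation}
Here $c_*=c_*(N)$ is sufficiently small, and $C$, $c$ do not depend on it. In particular, $k^3\ell^{2/N}$ is as small as we wish. We often use that $p\ge2^*$ means $1-2/p\ge2/N$.

\subsection{Estimates uniform in the exponent and in the radii}
For $w\in H^1_0((0,h)\times\R)$ let $Q(w):=\iint(|\nabla w|^2+Ww^2)$. We define
\begin{gather*}
S:=\min\Bigl\{Q(w):w\in H^1_0\bigl((0,h)\times(-\tfrac\ell2,\tfrac\ell2)\bigr),\ \iint e^{-p\beta t}|w|^p=1\Bigr\},\\
E:=S^{p/(p-2)},\qquad e_0:=\Bigl(\frac12-\frac1p\Bigr)E\ \ge\frac EN .
\end{gather*}
The number $e_0$ plays the role of the energy of one ring. We fix a nonnegative multiple $U$ of a nonnegative minimizer such that $Q(U)=\iint e^{-p\beta t}U^p=E$.

\begin{lemma}\label{le:sob}
We have $S\le C\lambda^{2/p}/p$, and
\begin{equation}\label{sob}
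S\|w\|_{L^p}^2\le CQ(w)\qquad\text{for all }w\in H^1_0((0,h)\times\R).
\end{equation}
\end{lemma}

\begin{proof}
Let $r:=\min\{\ell/2,\lambda^{-1/2}\}$. The disc of radius $r$ centred at $z_0=(r,0)$ lies in $(0,h)\times(-\ell/2,\ell/2)$. On it, $W\le C\lambda$ and $e^{-\beta t}\ge c$. The Moser function $w(z)=\min\{1,\frac1p\log_+\frac r{|z-z_0|}\}$ satisfies $Q(w)\le C/p$, and it equals $1$ on a disc of radius $re^{-p}$. Hence $S\le Cr^{-4/p}/p$. By \eqref{ell} we have $r^{-2}\le4p\lambda$, and the first claim follows.

For \eqref{sob}, we use the Gagliardo--Nirenberg inequality in $\R^2$ in the form
$$
\|w\|_{L^p}\le C\sqrt p\,\|\nabla w\|_{L^2}^{1-2/p}\|w\|_{L^2}^{2/p},
$$
where $C$ is independent of $p\ge2$, see \cite{Ozawa}. It gives $\|w\|_{L^p}^2\le Cp\lambda^{-2/p}Q(w)$.
\end{proof}

\begin{lemma}\label{le:loc}
Let $g\in L^2(\mathcal C)$ be $G_m$-invariant and $w:=L^{-1}g\in H$, both extended by zero for $t\notin(0,h)$.
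\begin{itemize}
\item[(i)] Let $g\ge0$, $q\ge2$, $z\in Z$, and let $B$ be the disc of radius $r=\rho\lambda^{-1/2}/4\le\rho/2$ centred at $z$. Then
$$
w(z)\le C\bigl(\lambda^{1/q}\|w\|_{L^q(B)}+q\lambda^{-1/q}\|g\|_{L^{q/(q-1)}(B)}\bigr).
$$
\item[(ii)] $\displaystyle S\|w\|^2_{L^p(Z)}\le\frac{C}{p\lambda}\,|g|_2^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $w\ge0$, its extension satisfies $-\operatorname{div}(\mu\nabla w)\le\mu g$ weakly in $B$. Let $w_1\in H^1_0(B)$ solve $-\operatorname{div}(\mu\nabla w_1)=\mu g$, so that $w_1\ge0$. The Green function of this planar problem with pole $z$ is at most $C\log(er/|\cdot-z|)$, and so its $L^q(B)$-norm is at most $Cqr^{2/q}$. This bounds $w_1(z)$ by the second term. The function $w-w_1\le w$ is a subsolution of the homogeneous equation. The local maximum estimate \cite[Theorem 8.17]{GT} therefore gives
$$
(w-w_1)(z)\le Cr^{-1}\|w\|_{L^2(B)}\le Cr^{-2/q}\|w\|_{L^q(B)}.
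$$

(ii) As $|L^{-1}g|\le L^{-1}|g|$, we may assume $g\ge0$. We have $|w|_2\le\lambda^{-1}|g|_2$, and then $\sup_Zw\le C\lambda^{-1/2}|g|_2$ by (i) with $q=2$. By interpolation, $\|w\|_{L^p(Z)}\le C\lambda^{-1/2-1/p}|g|_2$. The bound on $S$ in Lemma~\ref{le:sob} gives the claim.
\end{proof}

\section{Proof of the main result}\label{sec3}

Under \eqref{ell}, we construct a nonradial solution of \eqref{cyl} whose energy is close to $ke_0$.

\subsection{A family of truncated functionals}
Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[\rho,\infty)$. For $\tau\in[4\rho,5\rho]$ let $\chi_\tau(\theta):=\chi(|\theta|-\tau)$. Thus $\chi_\tau=1$ for $|\theta|\le4\rho$ and $\chi_\tau=0$ for $|\theta|\ge6\rho$. Let $F_0$ be the primitive of $\min\{s_+^{p-1},\ell^2\lambda s_+\}$ with $F_0(0)=0$, and put
$$
F_\tau(t,\theta,s):=b\Bigl(\chi_\tau\frac{s_+^p}p+(1-\chi_\tau)F_0(s)\Bigr),\qquad
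I_\tau(v):=\frac12\|v\|^2-\int F_\tau(t,\theta,v).
$$
For an interval $J$, the \emph{mass} of $v$ in $J$ is
$$
M_\tau(v,J):=\int \mathbf 1_{\{\theta\in J\}}\,\chi_\tau b\,v_+^p .
$$
We have $I_\tau\in C^1(H)$ and $\int F_0(v)\le\frac{\ell^2}2\|v\|^2$. Hence
\begin{equation}\label{AR}
I_\tau(v)-\frac1pI_\tau'(v)v\ge\Bigl(\frac1N-\frac{\ell^2}2\Bigr)\|v\|^2 .
\end{equation}
Since the maps $H\to L^p(Z)$ and $H\to L^2(\mathcal C)$ are compact, $I_\tau$ satisfies the Palais--Smale condition. Moreover,
\begin{equation}\label{Phi}
-\frac{\partial}{\partial\tau}I_\tau(v)=\Phi_\tau(v):=\int b\,|\chi_\tau'|\Bigl(\frac{v_+^p}p-F_0(v)\Bigr)\ge0,
\end{equation}
and $\Phi_\tau(v)$ is continuous in $(\tau,v)$.

\subsection{The linking geometry}
The points $z_i:=(i-k)\ell$, $1\le i\le2k-1$, divide $\R$ into $2k$ open intervals $J_1,\dots,J_{2k}$, numbered from left to right. An open interval of length $\ell$ meets at most two of them. We set
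$$
\Sigma_\tau:=\{v\in H:M_\tau(v,J_i)=E/2\ \text{ for }i=1,\dots,2k\}.
$$

\begin{lemma}\label{le:lower}
On $\Sigma_\tau$ we have $I_\tau\ge ke_0-Ck^3\ell^2E$.
\end{lemma}

\begin{proof}
Let $v\in\Sigma_\tau$. Write $v=v_1+v_2$, where $v_1$ is the projection of $v$ onto the eigenfunctions of $L$ in $H$ with eigenvalue at most $\ell^{-10}$. Then $|Lv_1|_2^2\le\ell^{-10}\|v\|^2$. By Lemma~\ref{le:loc}(ii) and \eqref{ell},
\begin{equation}\label{split}
S\|v_1\|_{L^p(Z)}^2\le C\ell^{10}\|v\|^2,\qquad |v_2|_2^2\le\ell^{10}\|v\|^2,\qquad\|v_2\|\le\|v\|.
\end{equation}

Divide $\R$ into consecutive open intervals $Y_j$ of length $\ell$. Let $Y_j'$ be the concentric interval of length $\ell-2\ell^3$, and let $n_j:=M_\tau(v,Y_j')$. By averaging over the translates of this grid, we can choose it so that
\begin{equation}\label{grid}
\sum_jn_j\ge(1-2\ell^2)kE .
\end{equation}
We keep only those $Y_j$ which meet $[-6\rho,6\rho]$. There are at most $C/\ell$ of them, and $n_j=0$ for the others. Let $\eta_j(\theta)$ be the piecewise linear cut-off function equal to $1$ on $Y_j'$ and to $0$ outside $Y_j$. By \eqref{split},
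$$
\Bigl(\sum_j\|\eta_jv_2\|^2\Bigr)^{1/2}\le\|v_2\|+\ell^{-3}|v_2|_2\le(1+\ell^2)\|v\| .
$$
Let $\mu_j:=\inf_{Y_j}\mu$. Since $\chi_\tau b\mu\le e^{-p\beta t}\le 1$ and $\mu_jQ(\eta_jv_2)\le\|\eta_jv_2\|^2$, the definition of $S$ gives
$$
(S\mu_j)^{1/2}n_j^{1/p}\le\|\eta_jv_2\|+S^{1/2}\|v_1\|_{L^p(Z)} .
$$
Taking Euclidean norms with respect to $j$ and using \eqref{split}, we get
\begin{equation}\label{sum}
\sum_jS\mu_jn_j^{2/p}\le(1+C\ell^2)\|v\|^2 .
\end{equation}

If $Y_j$ meets $[-k\ell,k\ell]$, then $\mu_j\ge1-Ck^2\ell^2$ and $n_j\le E$. Otherwise $Y_j$ lies in $J_1$ or in $J_{2k}$, so that $n_j\le E/2$, while $\mu_j\ge2^{-2/N}\ge2^{2/p-1}$. As $S=E^{1-2/p}$, in both cases
$$
S\mu_jn_j^{2/p}\ge(1-Ck^2\ell^2)\,n_j .
$$
Together with \eqref{grid} and \eqref{sum}, this yields $\|v\|^2\ge(1-Ck^2\ell^2)kE$. The claim follows, because $I_\tau(v)\ge\frac{1-\ell^2}2\|v\|^2-\frac{kE}p$.
\end{proof}

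Next we define the test family. For $|y|\le2\rho$ let $U_y(t,\theta):=U(t,\theta-y)$. On its support, $\chi_\tau=1$. Choose $\bar s$ so large that $I_\tau(\bar sU_y)\le0$ and $\bar s^p\int bU_y^p>E$ for all these $y$. Define
\begin{gather*}
D:=\{(s,y)\in[0,\bar s]^k\times\R^k:-2\rho\le y_1\le\dots\le y_k\le2\rho\},\\
\gamma_0(s,y):=\Bigl(\sum_{j=1}^ks_j^pU_{y_j}^p\Bigr)^{1/p}.
\end{gather*}
The $p$-norm of $\R^k$ is Lipschitz continuous, and $C^1$ away from the origin. Hence $\gamma_0\in C(D,H)$.

\begin{lemma}\label{le:upper}
We have $I_\tau\circ\gamma_0\le ke_0+Ck\ell^2E$ on $D$, and $I_\tau\circ\gamma_0\le ke_0-cE$ on $\partial D$.
\end{lemma}

\begin{proof}
On the support of $U_y$ we have $|\log\mu-\log\mu(y)|\le\delta_y:=C\ell(|y|+\ell)$. Since $a\ge e^{-[a]}$, it follows that
$$
I_\tau(sU_y)\le\mu(y)E\Bigl(\frac{s^2}2e^{\delta_y}-\frac{s^p}pe^{-\delta_y-[a]}\Bigr)\qquad\text{for }s\ge0 .
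$$
Maximizing in $s$ and using \eqref{mu} and \eqref{ell}, we obtain
\begin{equation}\label{one}
I_\tau(sU_y)\le e_0\exp\Bigl(-\frac{y^2}2+C\delta_y+C\frac{[a]}p\Bigr)\le e_0\exp\Bigl(-\frac{y^2}4+C\ell^2\Bigr).
\end{equation}
If $w=(\sum w_j^p)^{1/p}$ with $w_j\ge0$, then $w^2\le\sum w_j^2$. Moreover $\nabla w=\sum(w_j/w)^{p-1}\nabla w_j$ where $w>0$, and $\sum(w_j/w)^{2p-2}\le1$, so $|\nabla w|^2\le\sum|\nabla w_j|^2$. Therefore
$$
I_\tau(\gamma_0(s,y))\le\sum_jI_\tau(s_jU_{y_j}),
$$
and the first claim follows from \eqref{one}.

Let $(s,y)\in\partial D$. If some $s_j$ equals $0$ or $\bar s$, the corresponding term is nonpositive. If $y_j=y_{j+1}$, we first merge these two terms into one with coefficient $(s_j^p+s_{j+1}^p)^{1/p}$, which leaves $k-1$ terms. In the remaining case $|y_j|=2\rho$ for some $j$. In all cases \eqref{one} gives the bound $(k-1+e^{-\rho^2})e^{C\ell^2}e_0\le ke_0-cE$.
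\end{proof}

Let $\Gamma:=\{\gamma\in C(D,H):\gamma=\gamma_0\text{ on }\partial D\}$.

\begin{lemma}\label{le:link}
For every $\gamma\in\Gamma$, the set $\gamma(D)$ meets $\Sigma_\tau$.
\end{lemma}

\begin{proof}
Let $\Psi(v):=(M_\tau(v,J_i)-E/2)_{i=1}^{2k}$. It suffices to show that $\Psi\circ\gamma_0$ has nonzero Brouwer degree on $D$ at $0$.

At a zero of $\Psi\circ\gamma_0$, each of the $2k$ intervals $J_i$ meets an interval $(y_j-\ell/2,y_j+\ell/2)$ with $s_j>0$. Each of the latter meets at most two $J_i$, and these are consecutive. Since the $y_j$ are ordered, the $j$-th interval must meet exactly $J_{2j-1}$ and $J_{2j}$, and $s_j^p\int bU_{y_j}^p=E$. So all zeros lie in the interior of the box
$$
D_0:=\{(s,y):0\le s_j\le\bar s,\ |y_j-z_{2j-1}|\le\ell/2\ \text{ for all }j\}\subset D .
$$
Put $g_i(y):=M_\tau(U_y,J_i)$. On $D_0$, the sum and the difference of the components $2j$ and $2j-1$ of $\Psi\circ\gamma_0$ are
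$$
s_j^p(g_{2j}+g_{2j-1})(y_j)-E\qquad\text{and}\qquad s_j^p(g_{2j}-g_{2j-1})(y_j).
$$
The first is negative for $s_j=0$ and positive for $s_j=\bar s$. The second is nonpositive for $y_j=z_{2j-1}-\ell/2$ and nonnegative for $y_j=z_{2j-1}+\ell/2$. Hence the linear homotopy from this map to $(s_j-\bar s/2,\,y_j-z_{2j-1})_{j=1}^k$ has no zero on $\partial D_0$. By excision, the degree is $\pm1$.
\end{proof}

By the last three lemmas, the level $d(\tau):=\inf_{\gamma\in\Gamma}\max_DI_\tau\circ\gamma$ satisfies
\begin{equation}\label{level}
|d(\tau)-ke_0|\le Ck^3\ell^2E,\qquad d(\tau)>\max_{\partial D}I_\tau\circ\gamma_0
\end{equation}
for all $\tau\in[4\rho,5\rho]$.

\subsection{Choosing the position of the truncation}

\begin{proposition}\label{prop:crit}
There are $\tau\in(4\rho,5\rho)$ and a critical point $v$ of $I_\tau$ with $I_\tau(v)=d(\tau)$ and $\Phi_\tau(v)\le Ck^3\ell^2E$.
\end{proposition}

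\begin{proof}
By \eqref{Phi}, the function $d$ is nonincreasing. By \eqref{level}, there is an interior point $\tau$ where $d$ is differentiable and $|d'(\tau)|\le\delta:=Ck^3\ell^2E$. Let $\tau_n:=\tau-1/n$ and $\varepsilon_n:=3\delta/n$. For large $n$ there is $\gamma_n\in\Gamma$ with
$$
I_\tau\circ\gamma_n\le I_{\tau_n}\circ\gamma_n\le d(\tau)+\varepsilon_n\quad\text{on }D .
$$
Let $T_n:=\{w\in\gamma_n(D):I_\tau(w)\ge d(\tau)-\varepsilon_n\}$. Then
\begin{equation}\label{quot}
n\int_{\tau_n}^\tau\Phi_\sigma(w)\,d\sigma=n\bigl(I_{\tau_n}(w)-I_\tau(w)\bigr)\le6\delta\qquad\text{for }w\in T_n .
\end{equation}
We claim that for large $n$ there is $v_n\in H$ with
$$
\operatorname{dist}(v_n,T_n)\le2\sqrt{\varepsilon_n},\qquad|I_\tau(v_n)-d(\tau)|\le2\varepsilon_n,\qquad\|I_\tau'(v_n)\|<8\sqrt{\varepsilon_n}.
$$
Otherwise the quantitative deformation lemma \cite[Lemma 2.3]{Willem} provides a continuous map $\eta:H\to H$ which does not increase $I_\tau$, fixes the points with $I_\tau<d(\tau)-2\varepsilon_n$, and sends $T_n$ into $\{I_\tau\le d(\tau)-\varepsilon_n\}$. By \eqref{level} we would have $\eta\circ\gamma_n\in\Gamma$, and $I_\tau\circ\eta\circ\gamma_n\le d(\tau)-\varepsilon_n$ on $D$. This contradicts the definition of $d(\tau)$.

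By the Palais--Smale condition, a subsequence of $(v_n)$ converges to a critical point $v$ at level $d(\tau)$. This point is also a limit of points $w_n\in T_n$, so \eqref{quot} gives $\Phi_\tau(v)\le6\delta$.
\end{proof}

\subsection{Removing the truncation}
Let $\tau$ and $v$ be as in Proposition~\ref{prop:crit}. By symmetric criticality, $Lv=f:=\partial_sF_\tau(t,\theta,v)$ in $\mathcal C$. As $f\ge0$ and $d(\tau)>0$, we have $v>0$. Moreover,
\begin{equation}\label{f}
f\le\chi_\tau b\,v^{p-1}+\ell^2\lambda v,\qquad f\le v^{p-1}.
\end{equation}
Since $\chi_\tau v^{p-1}\in L^q(\mathcal C)$ for all $q<\infty$, elliptic regularity gives $v\in C^2(\overline{\mathcal C})$. From $I_\tau'(v)v=0$, \eqref{AR} and \eqref{level} we get
\begin{equation}\label{energy}
M_\tau(v,\R)\le\|v\|^2\le CkE .
\end{equation}
We first show that $v$ has very little energy wherever its mass is below a fixed fraction of $E$.

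\begin{lemma}\label{le:quiet}
We have
\begin{equation}\label{L2}
|v|_2^2\le\frac{Ck^2E}{p\lambda}.
\end{equation}
Moreover, there is $c_1=c_1(N)\in(0,1)$ with the following property. Let $J\subset(-9\rho,9\rho)$ be an interval with $M_\tau(v,J)\le c_1E$, and let $\eta(\theta)$ be a Lipschitz function vanishing outside $J$, with $|\eta'|\le1/\ell$. Then $\|\eta v\|^2\le\ell^{N+10}E$.
\end{lemma}

\begin{proof}
Let $w:=L^{-1}v\ge0$. By \eqref{f}, \eqref{energy} and Lemma~\ref{le:loc}(ii),
$$
|v|_2^2=\int fw\le(CkE)^{1-1/p}\|w\|_{L^p(Z)}+\ell^2|v|_2^2\le\frac{CkE^{1-1/p}}{\sqrt{p\lambda S}}\,|v|_2+\ell^2|v|_2^2 .
$$
This gives \eqref{L2}, because $E^{2-2/p}=SE$. Next we test the equation with $\eta^2v$. By \eqref{f}, H\"older's inequality and \eqref{sob},
\begin{align*}
\|\eta v\|^2=\int\eta^2fv+\int(\eta')^2v^2
&\le(c_1E)^{1-2/p}\|\eta v\|_{L^p}^2+\ell^2\|\eta v\|^2+\ell^{-2}|v|_2^2\\
&\le\bigl(Cc_1^{2/N}+\ell^2\bigr)\|\eta v\|^2+\ell^{-2}|v|_2^2 .
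\end{align*}
We fix $c_1$ with $Cc_1^{2/N}\le1/4$, and conclude by \eqref{L2} and \eqref{ell}.
\end{proof}

The next lemma is where the choice of $\tau$ is used.

\begin{lemma}\label{le:noring}
We have $M_\tau(v,(3\rho,7\rho))\le c_1E$ and $M_\tau(v,(-7\rho,-3\rho))\le c_1E$.
\end{lemma}

\begin{proof}
We treat $\theta>0$; the other case follows on replacing $\theta$ by $-\theta$. Let
\begin{align*}
\mathcal E(\theta)&:=\int_0^h\bigl(v_\theta^2+v_t^2+Wv^2\bigr)\,dt,\\
\mathcal H(\theta)&:=\int_0^h\Bigl(\frac{v_\theta^2-v_t^2-Wv^2}2+F_\tau(t,\theta,v)\Bigr)dt .
\end{align*}
An integration by parts in $t$ and the equation give
\begin{equation}\label{ham}
\mathcal H'(\theta)=-\frac{\mu'}\mu\int_0^hv_\theta^2\,dt+\int_0^h\Bigl[\frac{a_\theta}aF_\tau(t,\theta,v)+b\chi_\tau'\Bigl(\frac{v^p}p-F_0(v)\Bigr)\Bigr]dt .
\end{equation}
By \eqref{energy}, each of $(\rho,2\rho)$ and $(8\rho,9\rho)$ contains an interval of length $3\ell$ with mass at most $Ck\ell E\le c_1E$. We apply Lemma~\ref{le:quiet} with $\eta=1$ on the middle third. This yields $\theta_-\in(\rho,2\rho)$ and $\theta_+\in(8\rho,9\rho)$ with $\mathcal E(\theta_\pm)\le\ell^2E$. We have $\mathcal H(\theta_-)\ge-\mathcal E(\theta_-)$, and $\mathcal H(\theta_+)\le\mathcal E(\theta_+)$ since $\chi_\tau(\theta_+)=0$. Also, by \eqref{energy} and \eqref{L2},
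$$
\int F_\tau(t,\theta,v)\le\frac1pM_\tau(v,\R)+\ell^2\lambda|v|_2^2\le\frac{Ck^2E}p .
$$
On $(\theta_-,\theta_+)$ we have $-\mu'/\mu\ge\rho$ by \eqref{mu}. Integrating \eqref{ham} over this interval, we obtain
$$
\rho\int_{2\rho}^{8\rho}\!\int_0^hv_\theta^2\,dt\,d\theta\le2\ell^2E+Ck^2\frac{[a]}pE+C\Phi_\tau(v)\le Ck^3\ell^2E .
$$

Let $w:=\eta v$, where $\eta$ is the piecewise linear cut-off function equal to $1$ on $[3\rho,7\rho]$ and to $0$ outside $(2\rho,8\rho)$. Then $Q(w)\le CkE$. By the last estimate and \eqref{L2}, $\iint w_\theta^2\le Ck^3\ell^2E$. We apply \eqref{sob} to the compressed function $w(t,\theta/\ell)$ and get
$$
S\ell^{2/p}\|w\|_{L^p}^2\le C\Bigl(\ell\,Q(w)+\ell^{-1}\iint w_\theta^2\Bigr)\le Ck^3\ell E .
$$
Since $(E/S)^{p/2}=E$, it follows that $\|w\|_{L^p}^p\le(Ck^3\ell^{2/N})^{p/2}E\le c_1E$.
\end{proof}

\begin{proposition}\label{prop:small}
We have $v^{p-2}\le\ell^2\lambda$ wherever $|\theta|\ge4\rho$.
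\end{proposition}

\begin{proof}
Let $\sigma:=\ell^{N/2}$. By Lemmas~\ref{le:noring} and \ref{le:quiet} and by \eqref{sob}, the $L^p$-norm of $v$ on $\{7\rho/2<|\theta|<13\rho/2\}$ is at most $\sigma E^{1/p}$. We apply Lemma~\ref{le:loc}(i) with $q=p$ and $g=f\le v^{p-1}$. Using $E^{(p-1)/p}=SE^{1/p}$, $E^{1/p}=S^{1/(p-2)}$ and $S\le C\lambda^{2/p}/p$, we find for $4\rho\le|\theta|\le6\rho$ that
$$
v\le C\bigl(\lambda^{1/p}\sigma+p\lambda^{-1/p}\sigma^{p-1}S\bigr)E^{1/p}\le C\sigma(\lambda E)^{1/p}\le K:=C\sigma\lambda^{1/(p-2)} .
$$
In the part of $\mathcal C$ where $|\theta|>6\rho$, which contains the singular orbits, we have $(L-\ell^2\lambda)v\le0$. The function $\psi(t):=\sqrt2\cos(\frac{\pi t}{2h}-\frac\pi4)$ satisfies $1\le\psi\le\sqrt2$ and $L\psi\ge\frac\lambda4\psi$. Since $L-\ell^2\lambda$ is coercive, the weak maximum principle gives $v\le K\psi$ in this region. Hence, for $|\theta|\ge4\rho$,
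$$
v\le C\ell^{N/2}\lambda^{1/(p-2)}\le\ell^{\nu}\lambda^{1/(p-2)} .
$$
The claim follows because $(p-2)\nu\ge2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\ell:=c_*k^{-2N}$, and choose $C_*$ so that $(2k)^{-C_*}\le\ell^{N+20}$ for all $k\ge1$. Then \eqref{hyp} implies \eqref{ell}. By Proposition~\ref{prop:small}, the truncation is inactive at $v$. Thus $v$ is a positive solution of \eqref{cyl}, and by \eqref{level} its energy differs from $ke_0$ by less than $e_0/2$.

If $v$ were independent of $\theta$, Proposition~\ref{prop:small} would give $v^{p-2}\le\ell^2\lambda$ everywhere. Then $\|v\|^2=\int bv^p\le\ell^2\|v\|^2$, which is impossible. So $v$ corresponds to a nonradial solution of \eqref{P}.

Finally, \eqref{ell} remains true, with the same $\ell$ and hence the same $e_0$, when $k$ is replaced by any $j\in\{1,\dots,k\}$. This gives $k$ nonradial solutions with energies in the disjoint intervals $((j-\frac12)e_0,(j+\frac12)e_0)$.\qed

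\begin{remark}
The same proof applies to the equation $-\Delta u=a(x)u^{p-1}$ considered in \cite{CM1}. One takes $W\equiv\nu^2$ and $\lambda=\nu^2+\pi^2/h^2$, which is the Hardy constant of $A$.
\end{remark}

\section{A weight without axially symmetric solutions}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Let $\xi:=\frac{R_0+R_1}2e_N$. Fix a nonzero, nonnegative, radial and radially nonincreasing function $\phi\in C_c^\infty(B_1(0))$, and put
$$
a_n(x):=1+n^{N+1}\bigl(\phi(n(x-\xi))+\phi(n(x+\xi))\bigr).
$$
Suppose that for every $n$ problem \eqref{P} with $a=a_n$ has an axially symmetric solution $u_n$. Write $x=(x',x_N)$ and $K_\kappa:=\{x\in\overline A:|x'|\ge\kappa\}$ for small $\kappa>0$. Note that $a_n=1$ on $K_\kappa$ for $n>1/\kappa$. In this proof, constants are independent of $n$, and we pass to subsequences freely.

\smallskip
\emph{Step 1: $(u_n)$ is bounded on each $K_{2\kappa}$.}
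We use the blow-up argument of \cite{GS}. Let $x_n$ maximize $(|x'|-\kappa)^{2/(p-2)}u_n$ on $K_\kappa$, and suppose that the maxima tend to infinity. Then $\delta_n:=u_n(x_n)^{-(p-2)/2}\to0$ and $r_n:=(|x_n'|-\kappa)/\delta_n\to\infty$. Regard $u_n/u_n(x_n)$ as a function of $(|x'|,x_N)$, and dilate it about $x_n$ by the factor $1/\delta_n$. The new functions equal $1$ at the origin and are at most $2^{2/(p-2)}$ within distance $r_n/2$ of it. By elliptic estimates they converge to a bounded positive solution of $-\Delta w=w^{p-1}$, either in $\R^2$ or in a half-plane with zero boundary values. No such solution exists, for any $p>2$ \cite{GS,Dancer}.

\smallskip
\emph{Step 2: $u_n\to0$ uniformly on each $K_\kappa$.}
By Step 1 and elliptic estimates, $(u_n)$ converges uniformly on each $K_\kappa$. If the limit is not zero, then $u_n\ge c>0$ on a fixed closed ball $B\subset A$ disjoint from the axis. The Green function of $-\Delta+1$ in $A$ has a positive lower bound on compact subsets of $A\times A$. So Green's formula gives $u_n\ge c'>0$ in a fixed neighbourhood of $\xi$. The integral of $a_n$ over this neighbourhood tends to infinity, so the same formula gives $u_n\to\infty$ on $B$. This contradicts Step 1.

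\smallskip
\emph{Step 3: $\|u_n\|_{H^1(A)}\le C\|u_n\|_{L^2(A)}$.}
By Step 1 and Caccioppoli's inequality, for every $\kappa$ and all large $n$,
\begin{equation}\label{cacc}
\int_{K_\kappa}\bigl(|\nabla u_n|^2+u_n^2+u_n^p\bigr)dx\le C_\kappa\int_Au_n^2\,dx .
\end{equation}
Let $\mathbf n$ be the outer normal of $A$. At both ends of the segment $\{re_N:R_0\le r\le R_1\}$ we have $(x-\xi)\cdot\mathbf n>0$. Hence there is $\zeta\in C_c^\infty(\{x_N>0\})$, with $\zeta\ge0$ and $\zeta=1$ near this segment, such that $X:=\zeta\,(x-\xi)$ satisfies $X\cdot\mathbf n\ge0$ on $\partial A$. For large $n$ we also have $X\cdot\nabla a_n\le0$. Testing the equation with $X\cdot\nabla u_n$ gives the Pohozaev identity
\begin{multline*}
\int_A\Bigl(DX\nabla u_n\cdot\nabla u_n-\frac{\operatorname{div}X}2\bigl(|\nabla u_n|^2+u_n^2\bigr)+\frac{\operatorname{div}(a_nX)}pu_n^p\Bigr)dx\\
=\frac12\int_{\partial A}|\nabla u_n|^2X\cdot\mathbf n\,d\sigma\ge0 .
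\end{multline*}
Testing it with $\zeta u_n$ gives
$$
\int_A\zeta a_nu_n^p\,dx=\int_A\bigl(\zeta(|\nabla u_n|^2+u_n^2)+u_n\nabla u_n\cdot\nabla\zeta\bigr)dx .
$$
All terms containing $\nabla\zeta$ are supported in some $K_\kappa$, so they are controlled by \eqref{cacc}. Combining the two identities, we obtain
$$
\Bigl(\frac{N-2}2-\frac Np\Bigr)\int_A\zeta|\nabla u_n|^2dx\le C\int_Au_n^2\,dx .
$$
The coefficient on the left is positive since $p>2^*$. The same argument applies with $-\xi$ in place of $\xi$, and \eqref{cacc} covers the rest of $A$.

\smallskip
By Step 3, $u_n/\|u_n\|_{L^2(A)}$ converges weakly in $H^1_0(A)$ and strongly in $L^2(A)$ to some $w\ne0$. By Step 2, $-\Delta w+w=0$ in $A$ away from the axis. The axis has codimension $N-1\ge2$ and thus zero capacity, so the equation holds weakly in all of $A$. Therefore $w=0$, a contradiction.
\end{proof}

\section{Constant weights}\label{sec5}

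From now on $a\equiv1$.

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
For each $m\le N/2$, Theorem~\ref{thm:main} gives $k$ nonradial $G_m$-invariant solutions with different energies. It remains to show that a nonradial solution $u$ cannot be invariant under both $G_m$ and a conjugate of $G_{m'}$ with $m'\ne m$.

Suppose it is. Take a sphere $\{|x|=r\}$ on which $u$ is not constant, and on it a point $x$ where the tangential gradient is nonzero and both orbits are hypersurfaces of the sphere. Each orbit is compact and connected, and lies in the regular part of the level set of $u$ on this sphere. So both coincide with the component of this regular part through $x$. Such an orbit of $G_m$ is diffeomorphic to $\mathbb S^{N-2}$ if $m=1$, and to $\mathbb S^{N-m-1}\times\mathbb S^{m-1}$ if $m\ge2$. Comparing homology groups gives $m=m'$.
\end{proof}

Let $v=v(t)$ correspond, through \eqref{EF}, to the radial solution of \eqref{P}, which is unique by \cite{Tang}. With $V:=e^{-p\beta t}v^{p-2}$, it satisfies $v''=(W-V)v$. Let $\alpha_1$ be the first Dirichlet eigenvalue of
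$$
\mathcal L:=-\frac{d^2}{dt^2}+W-(p-1)V\qquad\text{on }(0,h).
$$
By \eqref{EF}, this is the weighted eigenvalue denoted by $\alpha_1$ in \cite{BCNW}. It is proved in \cite[Proposition 4.2 and Lemma 4.3]{BCNW} that all $\mathcal K$-ground state solutions are nonradial if $\alpha_1<-2N$.

\begin{lemma}\label{le:alpha}
If $p\ge2^*$, then $\alpha_1<\omega^2-\frac14\bigl(p\omega+(p-2)\beta\bigr)^2$.
\end{lemma}

\begin{proof}
Consider the Pohozaev function
$$
P:=(v')^2+\frac2pVv^2-2\beta vv'-(W+2\beta\omega)v^2 .
$$
Using the equation, together with $W'>0$, $W\ge\omega^2$ and $\beta\ge0$, we find
$$
P'=-W'v^2-2\beta\bigl((v')^2+2\omega vv'+Wv^2\bigr)\le0 .
$$
Since $P(h)=v'(h)^2$, we have $P\ge0$ on $[0,h]$. The function $\varphi:=v^{p/2}e^{-(p-2)\beta t/2}$ belongs to $C^1([0,h])$ and vanishes at both ends. In $(0,h)$, a direct computation and $W>\omega^2$ give
\begin{align*}
-\frac{\mathcal L\varphi}\varphi&=\frac{p(p-2)}4\frac P{v^2}+\frac{p^2-4}4W+\frac{p(p-2)}2\beta\omega+\frac{(p-2)^2}4\beta^2\\
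&>\frac14\bigl(p\omega+(p-2)\beta\bigr)^2-\omega^2 .
\end{align*}
The claim follows by using $\varphi$ in the Rayleigh quotient of $\mathcal L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
By Lemma~\ref{le:alpha}, condition \eqref{new} implies $\alpha_1<-2N$, which proves the first assertion. The function $\omega\mapsto p\omega-2\sqrt{\omega^2+2N}$ is increasing. So \eqref{new} holds on every annulus once it holds for $\omega=\nu$. In that case it reads $(N-2)p^2-3Np+2N\ge0$, and the larger root of this polynomial is $p_N>2^*$.
\end{proof}

\begin{remark}\label{rem:limit}
If $2^*<p<2+\frac6{N-2}$, there are annuli with $\alpha_1>-2N$. To see this, take $R_1=\sqrt{R_0}$ and let $R_0\to0$, so that $h\to\infty$ and $\sup|W-\nu^2|\to0$. By uniqueness, $v$ is the least energy radial solution, so its zero extension stays bounded in $H^1_0(0,\infty)$. Along a subsequence it converges locally uniformly to some $v_\infty\in H^1_0(0,\infty)$ with $v_\infty''=(\nu^2-V_\infty)v_\infty$, where $V_\infty:=e^{-p\beta t}v_\infty^{p-2}$. Since $\beta>0$, we have $V\to V_\infty$ uniformly.

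If $v_\infty\equiv0$, the claim is clear. Otherwise let $g:=v_\infty'+\nu v_\infty\in L^2(0,\infty)$. The function $e^{-\nu t}g$ is strictly decreasing, which forces $g>0$. With $\kappa:=1+p\beta<2$, the positive function $\varphi:=e^{\kappa t}g$ solves
$$
-\varphi''+\bigl(\nu^2-(p-1)V_\infty\bigr)\varphi=-\kappa(\kappa+N-2)\varphi .
$$
Hence $\liminf\alpha_1\ge-\kappa(\kappa+N-2)>-2N$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC} A.~Bahri and J.-M.~Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, \emph{Comm. Pure Appl. Math.} 41 (1988), 253--294.

\bibitem{BCNW} A.~Boscaggin, F.~Colasuonno, B.~Noris and T.~Weth, A supercritical elliptic equation in the annulus, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 40 (2023), 157--183; arXiv:2102.07141.

\bibitem{BCNW2} A.~Boscaggin, F.~Colasuonno, B.~Noris and T.~Weth, Multiplicity and symmetry breaking for supercritical elliptic problems in exterior domains, arXiv:2309.03029.

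\bibitem{BKP} J.~Byeon, S.~Kim and A.~Pistoia, Existence of clustering high dimensional bump solutions of superlinear elliptic problems on expanding annuli, \emph{J. Funct. Anal.} 265 (2013), 1955--1980.

\bibitem{CM1} C.~Cowan and A.~Moameni, Supercritical elliptic problems on nonradial domains via a nonsmooth variational approach, \emph{J. Differential Equations} 341 (2022); arXiv:2104.11286.

\bibitem{CM2} C.~Cowan and A.~Moameni, On supercritical elliptic problems: existence, multiplicity of positive and symmetry breaking solutions, \emph{Math. Ann.} 389 (2024); arXiv:2206.12752.

\bibitem{Dancer} E.~N.~Dancer, Some notes on the method of moving planes, \emph{Bull. Austral. Math. Soc.} 46 (1992), 425--434.

\bibitem{dPF} M.~del Pino and P.~Felmer, Local mountain passes for semilinear elliptic problems in unbounded domains, \emph{Calc. Var. Partial Differential Equations} 4 (1996), 121--137.

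\bibitem{Du} G.~Du, Sufficient conditions for multiplicity and uniqueness of positive solutions of the H\'enon equation, arXiv:2609.18039.

\bibitem{GS} B.~Gidas and J.~Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, \emph{Comm. Partial Differential Equations} 6 (1981), 883--901.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{GG} F.~Gladiali and M.~Grossi, The H\'enon equation beyond the critical Sobolev exponent, arXiv:2610.39976.

\bibitem{GGPS} F.~Gladiali, M.~Grossi, F.~Pacella and P.~N.~Srikanth, Bifurcation and symmetry breaking for a class of semilinear elliptic equations in an annulus, \emph{Calc. Var. Partial Differential Equations} 40 (2011), 295--317.

\bibitem{Jeanjean} L.~Jeanjean, On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 129 (1999), 787--809.

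\bibitem{KMM} A.~Khatib, O.~H.~Miyagaki and S.~Mousavinasr, Supercritical nodal solutions on annuli: symmetry breaking and multiplicity, arXiv:2611.34820.

\bibitem{Li} Y.~Y.~Li, Existence of many positive solutions of semilinear elliptic equations on annulus, \emph{J. Differential Equations} 83 (1990), 348--367.

\bibitem{Ozawa} T.~Ozawa, On critical cases of Sobolev's inequalities, \emph{J. Funct. Anal.} 127 (1995), 259--269.

\bibitem{Struwe} M.~Struwe, The existence of surfaces of constant mean curvature with free boundaries, \emph{Acta Math.} 160 (1988), 19--64.

\bibitem{Tang} M.~Tang, Uniqueness of positive radial solutions for $\Delta u-u+u^p=0$ on an annulus, \emph{J. Differential Equations} 189 (2003), 148--160.

\bibitem{Willem} M.~Willem, \emph{Minimax Theorems}, Birkh\"auser, Boston, 1996.

\bibitem{Zhang} Y.~Zhang, Boundary separated and clustered layer positive solutions for an elliptic Neumann problem with large exponent, arXiv:1904.02936.

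\end{thebibliography}

\end{document}
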